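\documentclass[fleqn,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\Inner}{\textsc{Inner}}
\newcommand{\Code}{\textsc{Code}}
\newcommand{\Step}{\textsc{Step}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Bisimilarity between Pushdown Processes\\ and Basic Parallel Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that strong bisimilarity between a pushdown process and a
  basic parallel process is decidable, with no assumption of
  normedness on either side. The problem is \PSPACE-complete, and it
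  is hard already for one fixed basic parallel process. We obtain the
  upper bound in the more general setting of first-order grammars.
\end{abstract}

\section{Introduction}

A basic question in the theory of infinite-state systems is whether a
sequential and a parallel description of behaviour can be compared
effectively. The standard model of sequential recursion is the
pushdown automaton; with a single control state it yields the
context-free (BPA) processes. The simplest model of parallel recursion
is that of basic parallel processes (BPP), in which components spawn
further components and run without communicating.

Within each model, bisimilarity is decidable. Christensen, Hirshfeld
and Moller \cite{CHM93} proved this for BPP, and Srba \cite{Srb02} and
Jan\v{c}ar \cite{Jan03} later showed the problem to be
\PSPACE-complete. S\'enizergues \cite{Sen05} proved it for pushdown
processes. There the problem is nonelementary \cite{BGKM13}, and for
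the slightly more expressive first-order grammars it is
Ackermann-complete \cite{JS19}.

Neither model includes the other, so these results do not allow us to
compare a process of one kind with a process of the other.
\v{C}ern\'a, K\v{r}et\'insk\'y and Ku\v{c}era \cite{CKK99} showed how
to compare a \emph{normed} BPA process with a \emph{normed} BPP process
(a process is normed if it can always terminate), and Jan\v{c}ar, Kot
and Sawa \cite{JKS08} did so in polynomial time. Jan\v{c}ar,
Ku\v{c}era and Moller \cite{JKM03} removed the assumption of
normedness. They found a necessary condition for a BPP process to be
bisimilar to a BPA process, and translated the processes satisfying it
into one-counter automata, to which the algorithm for pushdown
processes applies. For arbitrary pushdown processes, the comparison
with \emph{finite-state} processes is \PSPACE-complete \cite{KM10}. We
refer to \cite{KJ06} for a survey. To our knowledge, it has remained
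open whether bisimilarity between pushdown processes and BPP is
decidable, and no elementary upper bound has been published even for
BPA and BPP.

In this article we settle both matters: bisimilarity between a
pushdown process and a BPP process is \PSPACE-complete. The upper
bound holds for first-order grammars, so an arbitrary BPP
specification is no more expensive to check than a finite-state one.
The lower bound holds for a fixed BPP process, whereas the comparison
with a fixed finite-state process takes polynomial time \cite{KM10}.

The route through one-counter automata is closed to us, as
Example~\ref{exa:cone} will show. We work directly with the distance
functions by which Jan\v{c}ar \cite{Jan03} characterised bisimilarity
on BPP, and whose behaviour on BPA was analysed in \cite{JKM03}. Our
main technical contribution concerns a pushdown process that is
bisimilar to a BPP process. We shall prove that if one of these
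functions can be brought to zero without uncovering the stack below
the current top symbol, then its value is at most exponential. Larger
values then matter only through their differences. This allows us to
summarise the stack in polynomially many bits, in the spirit of the
tuples of finite-state processes used by Ku\v{c}era and Mayr
\cite{KM10}.

Section~\ref{sec:processes} introduces the two models. In
Section~\ref{sec:norms} we recall Jan\v{c}ar's functions, and explain
why they do not immediately give an algorithm. In
Section~\ref{sec:inner} we prove the bound just described. We derive
the complexity result in Section~\ref{sec:complexity}, and mention two
remaining questions in Section~\ref{sec:conclusions}.

\section{Sequential and parallel processes}\label{sec:processes}

We define both models as labelled transition systems, and give an
example of a behaviour that they have in common. Recall that a
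symmetric relation on states is a \emph{bisimulation} if, whenever it
relates $s_1$ to $s_2$ and $s_1\step{a}s_1'$, it relates $s_1'$ to
some $s_2'$ with $s_2\step{a}s_2'$. We write $s_1\sim s_2$ if some
bisimulation relates $s_1$ and $s_2$. All actions are observable.

\paragraph{Basic parallel processes}
A \emph{BPP system} consists of a finite set $P$ of \emph{places} and
a finite set $T$ of rules $X\step{a}N$. Here $X\in P$ is the
\emph{source} of the rule, $a$ is an action, and $N$ is a
\emph{marking}, i.e., a finite multiset of places. The rule yields a
transition $M\step{a}M-X+N$ from every marking $M$ with $M(X)>0$.
Multiplicities may be written in binary. We put $k=|P|$, and assume
that $T$ is not empty.

\paragraph{First-order grammars}
We use the formalism of \cite{JS19}. \emph{Terms} are finite, and are
built from variables $x_1,x_2,\dots$ and finitely many
\emph{nonterminals}, each with an arity. A \emph{first-order grammar}
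is a finite set of rules $A(x_1,\dots,x_m)\step{a}E$, where $A$ has
arity $m$ and $E$ contains no variables other than $x_1,\dots,x_m$.
The rule yields the transitions $A(\vec u)\step{a}E[\vec u]$, where
$E[\vec u]$ results from $E$ by substituting $u_j$ for $x_j$. Thus,
rewriting takes place at the root only, and variables have no
transitions. The terms in a grammar may be given with shared subterms.

A pushdown automaton has rules $qY\step{a}q'\beta$, which yield the
transitions $qY\gamma\step{a}q'\beta\gamma$. It is translated into a
grammar in polynomial time, in the standard way. If the control states
are $q_1,\dots,q_m$, then we take nonterminals $[qY]$ of arity $m$,
and put
\begin{equation*}
  \langle q_j\varepsilon\rangle=x_j\quad\text{and}\quad
  \langle qY\beta\rangle=
    [qY](\langle q_1\beta\rangle,\dots,\langle q_m\beta\rangle)\enskip.
\end{equation*}
The rule above becomes $[qY](\vec x)\step{a}\langle q'\beta\rangle$.
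A configuration $q\gamma$ becomes $\langle q\gamma\rangle$, with all
variables replaced by a constant $\bot$ that has no rules.

\begin{exmp}\label{exa:cone}
  Consider the process $W$ of the BPP system
  \begin{alignat*}{4}
    &W\step{p}WXXY\qquad && X\step{a}Y'\qquad
      && X'\step{a}X'\qquad && X'\step{a}X'Y'\\
    &W\step{q}WXYY && Y\step{b}X'
      && Y'\step{b}Y' && Y'\step{b}X'Y'\enskip.
  \end{alignat*}
  Once $Y'$ is present the number of $Y$s is irrelevant, and
  symmetrically for $X'$ and $X$. Once both are present, all four
  actions remain enabled for ever. Hence $W$ is bisimilar to the
  following pushdown process. It pushes $I$ for every $p$ and $J$ for
  every $q$. If $a$ occurs before $b$, then it performs each $a$ by
  replacing a top $I$ with $J$ or by popping a top $J$; a subsequent
  $b$ either changes nothing or leads to a state that allows
  everything. If $b$ occurs first, then it behaves symmetrically.

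  The markings $WX^iY^j$ are pairwise non-bisimilar, since they admit
  exactly $i$ consecutive $a$s and exactly $j$ consecutive $b$s. So
  $W$ reaches quadratically many classes within $n$ steps. A
  one-counter process reaches only linearly many, and therefore none
  is bisimilar to $W$.
\end{exmp}

Until Proposition~\ref{prop:upper} inclusive, we fix a BPP system with
a marking $M_0$, and a grammar with a closed term $S$. We may assume
that $S$ is a constant, by adding a fresh constant with the same
transitions. A \emph{state} is a marking or a closed term, and a term
is \emph{reachable} if it is reachable from $S$. We call a quantity
\emph{exponential} if it is bounded by $2^{p(n)}$, where $n$ is the
size of the input and $p$ is a fixed polynomial.

\section{Norms and signatures}\label{sec:norms}

The construction in this section is a version of Jan\v{c}ar's
distance-to-disabling functions \cite{Jan03}. We include proofs,
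because we need the functions on terms as well as on markings, together
with a bound on the depth to which their definitions are nested.

For a set $Z$ of states, let $\dist(s,Z)$ be the length of a shortest
path from $s$ to $Z$, or $\omega$ if there is none. Adding an integer
to $\omega$ leaves it unchanged, and $0\cdot\omega=0$. Every function
$g=\dist(\cdot,Z)$ satisfies
\begin{equation}\label{eq:drop}
  g(s)\leq g(s')+1\quad\text{whenever } s\step{a}s'\enskip.
\end{equation}
In particular, the value $\omega$ persists along transitions. If $Z$
is closed under bisimilarity, then $g$ takes equal values on bisimilar
states.

For $Q\subseteq P$, let $n_Q(M)$ be the distance from $M$ to the
markings that contain no place of $Q$. The elements of a marking evolve
independently, so
\begin{equation}\label{eq:additive}
  n_Q(M)=\sum_{X\in P}M(X)\cdot n_Q(X)\enskip.
\end{equation}
We have $n_Q(X)=0$ for $X\notin Q$. For $X\in Q$, the value $n_Q(X)$
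is the minimum of $1+n_Q(N)$ over the rules $X\step{a}N$. If we
determine the finite values in increasing order, then each is at most
$1$ plus the size of a right-hand side times the largest earlier
value. So they are exponential, and computable in polynomial time. We
fix an exponential $c\geq 1$ that bounds, for all $Q$, the finite
values of $n_Q$ on places and on right-hand sides of rules.

\begin{defn}
  A \emph{norm} is a function $g=\dist(\cdot,Z)$, with $Z$ closed
  under bisimilarity, that coincides on markings with some $n_Q$. We
  then say that $g$ \emph{represents} $Q$, and we put
  $\Omega(g)=\{X\in P: g(X)=\omega\}$.

  Let $F$ be a set of norms, and let
  $\Omega(F)=\bigcup_{g\in F}\Omega(g)$. A state is
  \emph{$F$-finite} if all $g\in F$ are finite on it. If $s$ is
  $F$-finite, then the \emph{$F$-colour} of a transition $s\step{a}s'$
  consists of $a$ and the changes $g(s')-g(s)$ for $g\in F$, each of
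  which is an integer or $\omega$.
\end{defn}

Let $t\in T$ have its source outside $\Omega(F)$. By
\eqref{eq:additive}, all applications of $t$ to $F$-finite markings
have the same $F$-colour, which we call the $F$-colour of $t$. We
define $d_{F,t}$ as the distance to the set of $F$-finite states that
have no transition of this colour. This set is closed under
bisimilarity, and a marking belongs to it exactly if it contains no
place of
\begin{equation*}
  Q(F,t)=\Omega(F)\cup
  \{X: X\text{ is the source of a rule with the $F$-colour of }t\}\enskip.
\end{equation*}
So $d_{F,t}$ is a norm that represents $Q(F,t)$. Since $\omega$
persists, $\Omega(F)\subseteq\Omega(d_{F,t})$.

We now define sets of norms $G_0\subseteq G_1\subseteq\cdots$, writing
$G_i^R=\{g\in G_i:\Omega(g)\subseteq R\}$ for $R\subseteq P$. Let
$G_0=\emptyset$. To obtain $G_{i+1}$ from $G_i$, we go through the
norms $d_{F,t}$ with $F=G_i^R$, in a fixed order of the pairs $(R,t)$,
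and add each one whose set $Q(F,t)$ is not yet represented. Thus
$|G_i|\leq 2^k$.

\begin{lem}\label{lem:stable}
  Let $h=(k+1)(|T|+1)$. Then $G_{h+1}=G_h$.
\end{lem}
\begin{proof}
  We prove by induction on $|R|$ that $G_i^R$ is constant for
  $i\geq(|R|+1)(|T|+1)$. Put $j=|R|(|T|+1)$, and let $i>j$.

  A member of $G_{i+1}^R\setminus G_i^R$ has the form $d_{F,t}$ with
  $\Omega(F)\subseteq R$ and $F=G_i^{\Omega(F)}$. If $\Omega(F)$ were
  a proper subset of $R$, then $F=G_j^{\Omega(F)}$ by the induction
  hypothesis, and $Q(F,t)$ would already be represented in $G_{j+1}$.
  So $F=G_i^R$ and $\Omega(F)=R$. The sets $Q(F,t)$ are then
  determined by the partition, according to $G_i^R$-colour, of the
  rules with source outside $R$.

  It follows that once $G_i^R$ fails to grow, it never grows again,
  and that it can grow at two consecutive steps only if the partition
  has become strictly finer. Hence it grows at no more than $|T|$
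  steps with $i>j$.
\end{proof}

We write $G$ for $G_h$. By the lemma, every set $Q(G_h^R,t)$ is
represented in $G$.

\begin{defn}
  The \emph{signature} of a state $s$ consists of the set
  $F=\{g\in G: g(s)<\omega\}$, the set $\{g\in G: g(s)=0\}$, and the
  set of $F$-colours of the transitions from $s$.
\end{defn}

\begin{prop}\label{prop:signature}
  We have $S\sim M_0$ if, and only if, $g(S)=g(M_0)$ for all $g\in G$
  and every reachable term has the signature of some marking.
\end{prop}
\begin{proof}
  The conditions are necessary, because bisimilar states have the same
  norms and the same signature.

  For sufficiency, we first show that markings $M$ and $M'$ whose
  signatures agree in the first two components also agree in the third.
  Their first component is $F=G_h^R$, where $R$ is the set of places
  absent from $M$. Let $t$ be a rule applicable to $M$, and let
  $g\in G$ represent $Q(F,t)$. Then $g(M)>0$, so $g(M')>0$. Since $M'$
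  is $F$-finite, it contains the source of a rule with the $F$-colour
  of $t$. The converse is symmetric.

  Now relate a reachable term $r$ and a marking $M$ if they agree on
  $G$. By the assumption on $r$ and the preceding paragraph, $r$ and
  $M$ have the same signature, say with first component $F$. Hence
  each transition of one is matched by a transition of the other with
  the same $F$-colour. The targets agree on $F$, and all other members
  of $G$ are $\omega$ on both. So the relation is a bisimulation.
\end{proof}

Proposition~\ref{prop:signature} does not yet give an algorithm, because
norms on terms may depend on comparisons of unbounded quantities.

\begin{exmp}
  Consider the rules $B(x_1)\step{a}x_1$ and
  \begin{alignat*}{2}
    &A(x_1,x_2)\step{a}x_1\qquad&&A(x_1,x_2)\step{b}A(B(x_1),x_2)\\
    &A(x_1,x_2)\step{a}x_2&&A(x_1,x_2)\step{b}A(x_1,B(x_2))\enskip.
  \end{alignat*}
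  The distance from $A(B^i(\bot),B^j(\bot))$ to a state without
  $a$-transitions is $1+\min(i,j)$. Some $b$-transition increases it
  exactly if $i\neq j$. So the target set of a norm at the next level
  need not be a regular set of terms.
\end{exmp}

We shall see that no such unbounded comparisons arise when $S\sim M_0$.

\section{Inner distances}\label{sec:inner}

In this section we separate the contribution that the root of a term
makes to a norm from the contributions of its arguments. Our goal is
Proposition~\ref{prop:bound}, by which the root can contribute only if
the norm is small.

We consider paths together with the rules that they apply. A path from
$A(\vec u)$ is \emph{inner} if it is an instance of a path from
$A(\vec x)$ to a term that is not a variable. The empty path is inner,
and so is a concatenation of inner paths. All paths from the constant
$S$ are inner. For a norm $g$ and a closed term $r$, the \emph{inner
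distance} $v_g(r)$ is the least length of an inner path from $r$ to a
term on which $g$ is zero, or $\omega$ if there is no such path.

Let $e(A,j)$ be the distance from $A(\vec x)$ to $x_j$. If it is
finite, then $j$ is an \emph{exit} of $A$, and $u_j$ is an \emph{exit
argument} of $A(\vec u)$. A path from $A(\vec u)$ that is not inner
starts with an instance of a path to a variable. Hence
\begin{equation}\label{eq:split}
  g(A(\vec u))=\min\bigl(\{v_g(A(\vec u))\}\cup
     \{e(A,j)+g(u_j): j\text{ is an exit of }A\}\bigr)\enskip.
\end{equation}

\paragraph{Stairs}
We shall use the customary decomposition of a pushdown computation at
the points below which it never returns. For a rule
$A(\vec x)\step{a}E$, we define the \emph{accessible} subterms of $E$
as follows. The term $E$ is accessible at cost $1$. If
$B(E_1,\dots,E_m)$ is accessible at cost $n$ and $j$ is an exit of
$B$, then $E_j$ is accessible at cost $n+e(B,j)$. We retain only the
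least cost of each subterm.

Then $e(A,j)$ is the least cost at which $x_j$ is accessible in a rule
for $A$. Determined in increasing order, each finite $e(A,j)$ is at
most $1$ plus the height of a right-hand side times the largest
earlier value. So all costs are computable in polynomial time, and are
bounded by an exponential $\ell\geq1$ (cf.\ the sink words of
\cite{JS19}).

If $E'$ is accessible in a rule for $A$ and is not a variable, then we
say that there is a \emph{stair} from $A(\vec u)$ to $E'[\vec u]$, with
the cost of $E'$. It is realised by an inner path whose length is that
cost.

\begin{lem}\label{lem:stairs}
  An inner path from $r$ to $r'$ passes through terms
  $r=r_0,\dots,r_n=r'$, its \emph{landings}, such that
  \begin{enumerate}
  \item there is a stair from $r_i$ to $r_{i+1}$ whose cost is at most
    the length of the path between them; and
  \item the remainder of the path after $r_i$ is an inner path from
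    $r_i$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $r=A(\vec u)$. By induction on length, it suffices to find $r_1$
  on a non-empty path. Its first step leads to $E[\vec u]$ for a
  right-hand side $E$. Suppose that the path has reached $E'[\vec u]$,
  with $E'$ accessible, in at least as many steps as the cost of $E'$.
  Since the path is inner, $E'$ is not a variable; say
  $E'=B(E_1,\dots,E_m)$. If the remainder is an inner path from
  $E'[\vec u]$, then we take this term for $r_1$. Otherwise the path
  proceeds, in at least $e(B,j)$ steps, to some $E_j[\vec u]$, and we
  repeat the argument with the smaller accessible term $E_j$.
\end{proof}

In particular, every reachable term is reached from $S$ by stairs, and
$v_g(r)$ is the least total cost of a sequence of stairs from $r$ to a
zero of $g$.

\paragraph{Shifting the arguments}
Colours record only changes of norms. We may therefore expect them to
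survive a uniform shift of the norms of the arguments.

\begin{defn}
  A closed term $A(\vec u)$ is \emph{$i$-similar} to a closed term
  $A(\vec w)$ if for every $g\in G_i$ there is an integer $\Delta_g$
  such that $g(w_j)=g(u_j)+\Delta_g$ for all exits $j$ of $A$, and
  $\Delta_g=0$ if $v_g(A(\vec u))<\omega$.
\end{defn}

\begin{lem}[Transfer]\label{lem:transfer}
  Let $A(\vec u)$ be $i$-similar to $A(\vec w)$, and let $C$ be a term
  that can be reached from $A(\vec x)$.
  \begin{enumerate}
  \item For $g\in G_i$ we have $g(C[\vec w])=g(C[\vec u])+\Delta_g$.
  \item If $C$ is not a variable and $F\subseteq G_i$, then
    $C[\vec u]$ is $F$-finite exactly if $C[\vec w]$ is, and in that
    case their transitions have the same $F$-colours.
  \item If $C$ is not a variable and $g\in G_{i+1}$, then
    $g(C[\vec u])=0$ exactly if $g(C[\vec w])=0$, and
    $v_g(C[\vec u])=v_g(C[\vec w])$.
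  \end{enumerate}
\end{lem}
\begin{proof}
  We proceed by induction on the levels $j\leq i$, for all $C$ at
  once. Suppose that (i) holds for the members of $G_j$, which is
  trivial for $j=0$.

  If $C$ is not a variable, then the transitions of $C[\vec u]$ and
  $C[\vec w]$ are the instances of the transitions of $C$. So (ii)
  holds for $F\subseteq G_j$. Every $g\in G_{j+1}$ is some $d_{F,t}$
  with $F\subseteq G_j$, and hence the first part of (iii) holds for
  $g$. The second part follows, since the inner paths from $C[\vec u]$
  and from $C[\vec w]$ are instances of the same paths from $C$, and
  these do not end in variables.

  It remains to prove (i) for $g\in G_{j+1}$ when $j<i$. As in
  \eqref{eq:split}, $g(C[\vec u])$ is the minimum of the numbers
  $\dist(C,\{x_m\})+g(u_m)$, for exits $m$ of $A$, and of the least
  length $v$ of a path from $C$ to a non-variable $C'$ with
  $g(C'[\vec u])=0$. The same holds for $\vec w$, and by (iii) with
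  the same $v$. If $\Delta_g=0$, then the two minima are equal.
  Otherwise $v_g(A(\vec u))=\omega$, so $v=\omega$, and the minimum is
  shifted by $\Delta_g$.
\end{proof}

\paragraph{Patterns}
There may be exponentially many norms. To find similar terms by
counting, we exploit that their values have only $k$ degrees of
freedom. For a norm $g$, let $\bar g\in\mathbb{N}^P$ be the vector of
the values $g(X)$, with $\omega$ replaced by $0$.

\begin{defn}
  An \emph{$i$-code} of a state $s$ is a pair $(R,z)$, with
  $R\subseteq P$ and $z\in\mathbb{Q}^P$, such that $g(s)=\bar g\cdot z$
  for $g\in G_i^R$ and $g(s)=\omega$ for $g\in G_i\setminus G_i^R$.

  A closed term $r$ is \emph{$i$-balanced} if $r$ and its exit
  arguments have $i$-codes, and $g(u)\leq g(r)+c\ell$ for every exit
  argument $u$ and every $g\in G_i$ with $g(u)<\omega$. Its
  \emph{$i$-pattern} then consists of its root symbol, the set of
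  those $g\in G_i$ that are finite on $r$, and, for these $g$ and each
  exit argument $u$, the difference $g(u)-g(r)$.
\end{defn}

Note that an $i$-code is also a $j$-code for $j\leq i$.

\begin{lem}\label{lem:patterns}
  There is an exponential $D$ such that the following hold for all
  $i\leq h$.
  \begin{enumerate}
  \item If $S\sim M_0$, then all reachable terms are $i$-balanced.
  \item There are at most $D$ different $i$-patterns.
  \item If $r$ and $r'$ have the same $i$-pattern, and $g(r)=g(r')$
    for all $g\in G_i$ with $v_g(r)<\omega$, then $r$ is $i$-similar
    to $r'$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) Every reachable term is bisimilar to a marking $M$, and so has
  the code $(R,M)$, where $R$ is the set of places absent from $M$. An
  exit argument $u$ of $r$ is reached from $r$ in at most $\ell$
  steps. If $g(u)$ is finite, then $g$ is finite throughout, and each
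  step, being matched by a BPP rule, increases $g$ by at most $c$.

  (ii) Let $r$ and an exit argument $u$ have the codes $(R,z)$ and
  $(R',z')$. There are $2^k$ choices for each of $R$ and $R'$. By
  \eqref{eq:drop}, every $g\in G_i^{R'}$ is finite on $r$, and
  $g(u)-g(r)=\bar g\cdot(z'-z)$ is an integer between $-\ell$ and
  $c\ell$. By linearity, these integers are determined by their values
  on a fixed maximal independent subset of
  $\{\bar g:g\in G_i^{R'}\}$. So, with $n$ nonterminals of arity at
  most $m$, we can take $D=n2^k(2^k(c\ell+\ell+1)^k)^m$.

  (iii) Take $\Delta_g=g(r')-g(r)$ if $g$ is finite on $r$, and
  $\Delta_g=0$ otherwise.
\end{proof}

\paragraph{The bound}
Let us call a closed term $r=A(\vec u)$ \emph{$g$-anchored} if $g(r)$
is finite and $g(r)<e(A,j)+g(u_j)$ for all exits $j$ of $A$. Then
\emph{every} shortest path from $r$ to a zero of $g$ is inner. This
leaves us free to choose such a path on the parallel side, where a
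large norm forces many copies of one component. We shall eliminate
these copies one by one, and always in the same way.

\begin{lem}\label{lem:anchored}
  Let $S\sim M_0$ and $i<h$. Suppose that $f(r)\leq K_i$ for all
  reachable $r$ and all $f\in G_i$ with $v_f(r)<\omega$, where
  $K_i\in\mathbb{N}$. If $g\in G_{i+1}$ and $r$ is reachable and
  $g$-anchored, then
  \begin{equation*}
    g(r)\leq B_i\enskip,\quad\text{where }
    B_i=kc\,\bigl(2K_i+2+\ell(cD+1)\bigr)\enskip.
  \end{equation*}
\end{lem}
\begin{proof}
  Let $r\sim M$, and suppose that $g(r)>B_i$. By \eqref{eq:additive}
  there is a place $X$ with $1\leq g(X)\leq c$ whose multiplicity
  $n=M(X)$ satisfies
  \begin{equation}\label{eq:many}
    n-2K_i-2\geq\ell(cD+1)\enskip.
  \end{equation}
  Fix a path $X=N_0\to\cdots\to N_{g(X)}=N$ with $g(N)=0$. Apply it to
  the $n$ copies of $X$ in turn. This visits the markings
  \begin{equation*}
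    M_{j,s}=M-(j+1)X+jN+N_s\qquad(0\leq j<n,\ 0\leq s<g(X))\enskip,
  \end{equation*}
  and decreases $g$ by one at every step. Extend it to a shortest path
  from $M$ to a zero of $g$, and match that by a path from $r$ through
  bisimilar states. The matching path is again shortest, so it is
  inner. Each of its segments is a shortest path as well, so
  consecutive landings are at most $\ell$ steps apart. Furthermore,
  every landing $w$ satisfies $v_g(w)=g(w)$ by
  Lemma~\ref{lem:stairs}(ii). Hence $v_g$ takes distinct values on
  distinct landings.

  Consider the part of the path where $K_i<j<n-1-K_i$. By
  \eqref{eq:many} it contains more than $cD$ landings. By
  Lemma~\ref{lem:patterns}, two of them, say $w\sim M_{j_1,s}$ and
  $w'\sim M_{j_2,s}$, have the same index $s$ and the same
  $i$-pattern.

  Let $f\in G_i$ with $v_f(w)<\omega$, so that $f(w)\leq K_i$. Then
  $f(M)$ is finite by \eqref{eq:drop}, and hence so is $f(X)$. Since
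  $j_1\geq1$, the values $f(N)$ and $f(N_s)$ are finite too. So
  $j\mapsto f(M_{j,s})$ is an affine function with integer slope, and
  it is non-negative for $0\leq j<n$. A positive slope would give
  $f(w)\geq j_1>K_i$, and a negative slope would give
  $f(w)\geq n-1-j_1>K_i$. Therefore the slope is zero, and
  $f(w)=f(w')$.

  By Lemma~\ref{lem:patterns}(iii), $w$ is $i$-similar to $w'$. But
  then $v_g(w)=v_g(w')$ by Lemma~\ref{lem:transfer}(iii), a
  contradiction.
\end{proof}

The next lemma extends the bound to inner paths that are not shortest.

\begin{lem}\label{lem:high}
  Let $g$ be a norm that is at most $B$ on all reachable $g$-anchored
  terms, where $B\in\mathbb{N}$. If $r$ is reachable and
  $v_g(r)<\omega$, then $g(r)\leq B+2\ell$.
\end{lem}
\begin{proof}
  Call a reachable term \emph{high} if $g$ exceeds $B+\ell$ on it and
  on its exit arguments. Let $A(\vec u)$ be high. We prove by
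  induction on $E'$ that $g(E'[\vec u])>B+\ell$ for every $E'$ that is
  accessible in a rule for $A$.

  If $E'$ is a variable, then $E'[\vec u]$ is an exit argument of
  $A(\vec u)$. Otherwise, note that $g(E'[\vec u])>B$ by
  \eqref{eq:drop}, so that $E'[\vec u]$ is not $g$-anchored. Hence its
  value is $\omega$, or exceeds the value of one of its exit
  arguments. These are instances of smaller accessible terms, to which
  the induction hypothesis applies.

  It follows that stairs lead from high terms to high terms, and so
  never to a zero of $g$. Finally, if $g(r)>B+2\ell$, then $r$ is high
  by \eqref{eq:drop}, and thus $v_g(r)=\omega$.
\end{proof}

Put $K_0=0$ and $K_{i+1}=B_i+2\ell$, and let $K=K_h$. At each level
the bound is multiplied by $2kc$ and increased by a fixed exponential
amount. Since $h$ is polynomial, $K$ is exponential. The two lemmas
give the following by induction on the level.

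\begin{prop}\label{prop:bound}
  If $S\sim M_0$, then $g(r)\leq K$ for every reachable term $r$ and
  every $g\in G$ with $v_g(r)<\omega$.
\end{prop}

\section{The problem is \PSPACE-complete}\label{sec:complexity}

An algorithm cannot assume that $S\sim M_0$. Ours will verify the
consequences of that assumption one level at a time, and use each
verified level to compute the norms of the next.

\begin{defn}
  A closed term $r$ is \emph{$i$-tame} if it is $i$-balanced and
  $g(r)\leq K$ for all $g\in G_i$ with $v_g(r)<\omega$.
\end{defn}

Every closed term is $0$-tame, and an $i$-tame term is $j$-tame for
$j\leq i$. If $S\sim M_0$, then all reachable terms are $h$-tame, by
Lemma~\ref{lem:patterns} and Proposition~\ref{prop:bound}. We fix the
exponential number $H=D\,(2^k(K+1)+1)^k$.

\begin{lem}\label{lem:pigeon}
  In every sequence $r_0,\dots,r_H$ of $i$-tame terms there are
  $a<b$ such that $r_a$ is $i$-similar to $r_b$.
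\end{lem}
\begin{proof}
  For each term $r$ of the sequence, select at most $k$ norms among
  the $g\in G_i$ with $v_g(r)<\omega$, in such a way that their vectors
  span the vectors $\bar g$ of all these norms. Record the selected
  norms, their values on $r$, and the $i$-pattern of $r$. There are at
  most $H$ records, so some $r_a$ and $r_b$ have the same one.

  If $v_g(r_a)<\omega$, then $g$ is finite on both terms, and $\bar g$
  is a linear combination of the selected vectors. Since both terms
  have $i$-codes, $g(r_a)=g(r_b)$. Now apply
  Lemma~\ref{lem:patterns}(iii).
\end{proof}

\begin{lem}\label{lem:short}
  Suppose that all reachable terms are $i$-tame. If $r$ is reachable,
  $g\in G_{i+1}$ and $v_g(r)<\omega$, then a cheapest sequence of
  stairs from $r$ to a zero of $g$ has fewer than $H$ stairs.
\end{lem}
\begin{proof}
  Along a cheapest sequence $v_g$ strictly decreases. By
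  Lemma~\ref{lem:transfer}(iii), no term of it is $i$-similar to a
  later one. So it has at most $H$ terms, by Lemma~\ref{lem:pigeon}.
\end{proof}

Let us call a term \emph{near} if it is reached from $S$ by at most $H$
stairs.

\begin{lem}\label{lem:near}
  If all near terms are $i$-tame, then so are all reachable terms. If,
  moreover, $i=h$, then every reachable term has the signature of a
  near term.
\end{lem}
\begin{proof}
  We use induction on the length $n$ of a sequence of stairs
  $S=r_0,\dots,r_n$. Let $n>H$. By Lemma~\ref{lem:pigeon} there are
  $a<b\leq H$ such that $r_a=A(\vec u)$ is $i$-similar to
  $r_b=A(\vec w)$. The last $n-b$ stairs give a non-variable $C$,
  reached from $A(\vec x)$, with $r_n=C[\vec w]$. The same stairs lead
  from $r_a$ to $C[\vec u]$. So $C[\vec u]$ is reached by fewer than
  $n$ stairs, and the induction hypothesis applies to it. We use
  Lemma~\ref{lem:transfer} to pass from $C[\vec u]$ to $C[\vec w]$.

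  Let $C'$ be $C$ or one of its exit arguments. Let $(R,z)$ be an
  $i$-code of $C'[\vec u]$, and let $z_a$ and $z_b$ be the vectors in
  $i$-codes of $r_a$ and $r_b$. Every $g\in G_i^R$ is finite on $r_a$,
  by \eqref{eq:drop}, and hence on $r_b$. Therefore
  $\Delta_g=\bar g\cdot(z_b-z_a)$, and $(R,z+z_b-z_a)$ is an $i$-code
  of $C'[\vec w]$. The differences between a term and its exit
  arguments are not affected by the shifts, so $C[\vec w]$ is
  $i$-balanced.

  If $g\in G_i$ and $v_g(C[\vec w])<\omega$, then
  $v_g(C[\vec u])<\omega$, and hence $v_g(r_a)<\omega$. So
  $\Delta_g=0$, and $g(C[\vec w])=g(C[\vec u])\leq K$. Thus $r_n$ is
  $i$-tame. For $i=h$, the three parts of Lemma~\ref{lem:transfer}
  show that $C[\vec u]$ and $C[\vec w]$ have the same signature.
\end{proof}

\begin{prop}\label{prop:upper}
  It is decidable in polynomial space whether $S\sim M_0$.
\end{prop}
\begin{proof}
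  We name a member of $G$ by the set $Q$ that it represents, from
  which we can compute its values on markings. Whether $Q$ is
  represented in $G_i$, and if so at which level and by which pair
  $(R,t)$ it was introduced, can be determined by recursion on $i$.
  Each level of this recursion only runs through rules and sets of
  places, so it takes polynomial space. We can therefore enumerate
  $G_i$ whenever we need to.

  Terms may be too large to store. We represent $A(\vec u)$ by an
  \emph{$i$-description}, which consists of $A$ and $i$-codes of its
  exit arguments. The description of $S$ is just $S$.

  \emph{Procedures.} Suppose that all reachable terms are
  $(i-1)$-tame. The following procedures take an $i$-description of a
  reachable term $r=A(\vec u)$. At level $0$ every pair $(R,z)$ is a
  code, and no norm has to be computed.
  \begin{description}
  \item[$\Inner_i$] computes $v_g(r)$ for $g\in G_i$. It searches the
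    sequences of fewer than $H$ stairs from $r$ for the cheapest one
    that ends in a zero of $g$; this suffices by
    Lemma~\ref{lem:short}. It keeps only an $(i-1)$-description of the
    current term $w$, the number of stairs and their cost, and it
    advances by $\Step_{i-1}$. Since $g=d_{F,t}$ with
    $F\subseteq G_{i-1}$, it can test whether $g(w)=0$ from
    $(i-1)$-codes of $w$ and its successors. These are supplied by
    $\Code_{i-1}$ and $\Step_{i-1}$.
  \item[$\Code_i$] computes an $i$-code of $r$, or fails if there is
    none. It tries all pairs $(R,z)$ up to a polynomial size,
    specified below. For each pair it runs through $g\in G_i$,
    computes $g(r)$ from \eqref{eq:split} using $\Inner_i$, and
    compares.
  \item[$\Step_i$] computes $i$-codes of $E'[\vec u]$ for all $E'$
    accessible in rules for $A$, starting with the smallest $E'$. For
    a variable the code is given. For any other $E'$, the codes found
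    so far provide an $i$-description of $E'[\vec u]$, to which it
    applies $\Code_i$. Unless such a call fails, it thus obtains
    $i$-codes of all successors of $r$, and $i$-descriptions of all
    terms reached from $r$ by one stair.
  \end{description}
  Calls at levels below $i$ never fail, by the assumption of tameness.

  \emph{The algorithm.} For $i=1,\dots,h$ in turn, we search the near
  terms by means of $\Step_i$. We reject if a call fails, or if
  $\Code_i$ and $\Inner_i$ reveal a term that is not $i$-tame. In
  either case some reachable term is not $i$-tame, so $S\not\sim M_0$.
  Otherwise all reachable terms are $i$-tame, by Lemma~\ref{lem:near},
  as the next stage requires.

  After stage $h$, we accept exactly if $g(S)=g(M_0)$ for all $g\in G$
  and every near term has the signature of a marking. The signature of
  a marking depends only on the places that occur in it, so we need
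  only try markings with multiplicities $0$ and $1$. Signatures are
  compared by running through rules and norms, using $h$-codes of the
  term and its successors. The answer is correct by
  Proposition~\ref{prop:signature} and Lemma~\ref{lem:near}.

  \emph{Space.} The main search and each level of the recursion move
  through at most $H+1$ stairs. So every term $w$ for which a code is
  requested lies within $(h+1)(H+1)$ stairs of $S$, and has
  exponential height. At stage $i$, the finite values of $v_g$ on
  reachable terms are at most $\ell H$ for $g\in G_i$, by
  Lemma~\ref{lem:short}. By \eqref{eq:split} and induction on height,
  a finite value $g(w)$ is then at most
  $\ell H+\ell\cdot\mathit{height}(w)$. Hence the equations
  $\bar g\cdot z=g(w)$, for $g\in G_i^R$, have $k$ unknowns and
  exponential coefficients. If they are solvable, then by Cramer's rule
  they have a solution of polynomial size. This is the size used in
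  $\Code_i$.

  Each search now amounts to reachability questions in a graph whose
  vertices are strings of polynomial length, and whose edges and
  targets are recognised by calls to the procedures. Savitch's
  algorithm \cite{Sav70} answers these deterministically, in
  polynomial space in addition to the space of one such call. Calls
  are nested to depth $O(h)$, so the total space is polynomial.
\end{proof}

Hardness for \PSPACE\ follows from \cite{KM10}, since finite-state
processes are BPP processes. A direct reduction shows that the BPP
process can even be fixed. Consider the system
\begin{equation*}
  X\step{a}\emptyset\qquad X\step{a}U\qquad X\step{b}XX\qquad
  U\step{a}U\qquad U\step{b}U\enskip.
\end{equation*}

\begin{prop}\label{prop:lower}
  It is \PSPACE-hard to decide whether a given pushdown process is
  bisimilar to $X$.
\end{prop}
\begin{proof}
  We reduce from the \PSPACE-hard problem of whether a
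  nondeterministic finite automaton, with initial state $q_0$, accepts
  all words over its alphabet $\Sigma$ \cite{MS72}. The control states
  are the states $q$ of the automaton and two further states $s$ and
  $\top$. The stack alphabet is $\Sigma\cup\{\#,\$\}$. For all stack
  symbols $Y$ and all $\sigma\in\Sigma$ we take the rules
  \begin{alignat*}{3}
    &\top Y\step{a}\top Y\qquad&&\top Y\step{b}\top Y\qquad
       &&q\sigma\step{a}q'\quad\text{if $q$ has a $\sigma$-transition to $q'$}\\
    &qY\step{a}\top Y&&qY\step{b}q\#Y
       &&q\$\step{a}q\quad\text{if $q$ is accepting}\\
    &q\#\step{a}q&&sY\step{b}s\sigma Y\enskip.&&
  \end{alignat*}
  In addition, $sY$ has the same $a$-rules as $q_0Y$.

  A state from which $a$ and $b$ remain enabled for ever is bisimilar
  to $U$. This applies to the markings that contain $U$, and to
  $\top w\$$. It also applies to $qw\$$ if $w$, with the symbols $\#$
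  erased, is not accepted from $q$. If it is accepted, then
  $qw\$\sim X^{|w|+1}$. Indeed, the only $b$-transition lengthens the
  stack and preserves acceptance. Some $a$-transition pops and
  preserves acceptance (or empties the stack), some $a$-transition
  leads to a state bisimilar to $U$, and every $a$-transition is of
  one of these two kinds.

  If all words are accepted, then in the same way
  $sw\$\sim X^{|w|+1}$ for all $w\in\Sigma^*$, so $s\$\sim X$.
  Conversely, let $s\$\sim X$ and $w\in\Sigma^*$. Since $s\$$ reaches
  $sw\$$ by $|w|$ actions $b$, we get $sw\$\sim X^{|w|+1}$. Hence
  $sw\$$ reaches a state without transitions by actions $a$ alone,
  which is possible only if $w$ is accepted.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower}, together with the
translation of Section~\ref{sec:processes}, give our main result.

\begin{thm}
  Bisimilarity between a pushdown process and a BPP process is
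  \PSPACE-complete, and so is bisimilarity between a term of a
  first-order grammar and a BPP process. Both problems remain
  \PSPACE-hard for a fixed BPP process.
\end{thm}

\begin{cor}
  Bisimilarity between a BPA process and a BPP process, not
  necessarily normed, is in \PSPACE.
\end{cor}

\section{Concluding remarks}\label{sec:conclusions}

We have shown that a pushdown process can be compared with a basic
parallel process in polynomial space, without translating either into
the formalism of the other, and without appealing to the decidability
of pushdown bisimilarity. Two properties of parallel composition carry
the proof. Norms are additive, so that exponentially many of them fit
into one short code. Components are independent, so that a shortest
path may eliminate equal components one after another.

Our lower bound uses the control states, and we leave open the exact
complexity of the comparison between BPA and BPP. We also leave open
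whether the comparison with BPP remains decidable when rewriting is
allowed below the root, as it is in process algebras that have both
sequential and parallel composition. An argument of a term can then
move before it is exposed, so that \eqref{eq:split} no longer
describes its contribution to a norm.

\end{document}
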